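\documentclass[aps,pra,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dq}{D_{\rm q}}
\newcommand{\Dc}{D_{\rm cl}}

\begin{document}

\title{Program size for the simulation of Markovian quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite-dimensional Markovian semigroups can be simulated exactly by a programmable processor, with the time encoded in the program. For approximate simulation we find, for every generator, the optimal exponent of the program dimension, for both classical and quantum programs. Amplitude damping with error $\eps$ requires a classical program of dimension $\Theta(\eps^{-1/2})$, but a quantum program of dimension only $(1+o(1))\ln^2(1/\eps)/4\pi^2$.
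\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A programmable quantum processor is a fixed device whose action on a data register is selected by the state of a program register~\cite{NC}. When such a device simulates a physical system, the elapsed time is a natural parameter to store in the program. The size of the register needed for this measures the complexity of the dynamics.

For closed systems the situation is well understood. Distinct unitary channels need orthogonal programs~\cite{NC}, so an error $\eps$ must be tolerated. Yang, Renner and Chiribella~\cite{YRC} found the optimal program size for the whole unitary group. Hashimoto, Yoshida and Murao~\cite{HYM} showed that a compact smooth $\nu$-parameter family of unitaries needs dimension $\eps^{-\nu/2+o(1)}$, and that randomized classical programs attain it. Their interpolation argument gives dimension $O(\eps^{-1/2})$ for any smooth one-parameter family of channels.

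Less is known for open systems. The universal constructions of Refs.~\cite{GBW,YMM} have dimension polynomial in $1/\eps$. Hillery, Ziman and Bu\v zek~\cite{HZB} proved that no finite processor implements all amplitude damping channels, and Banchi et al.~\cite{Banchi} optimized approximate programs for these channels numerically. Liu and Han~\cite{LH} determined when finitely many channels admit pairwise nonorthogonal programs.

The simulation of Markovian generators in this setting was proposed by Koniorczyk, Bu\v zek, Adam and L\'aszl\'o~\cite{KBAL}. They encoded an infinitesimal time step in the program, and obtained phase damping of a qubit from a controlled unitary gate and Pauli generators from teleportation. Recently Jing et al.~\cite{Jing} asked which entire semigroups can be programmed exactly. They showed that Pauli semigroups and irreducibly covariant semigroups can be, and that the generator must have the form $\lambda(\cN-\id)$ with $\cN$ a channel. They left a general criterion open.

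Here we prove that their necessary condition is sufficient, so a generator can be simulated in the sense of Ref.~\cite{KBAL} precisely when its whole semigroup is exactly programmable. We then treat approximate simulation of an arbitrary generator. The optimal dimension is either polylogarithmic in $1/\eps$ or of exact order $\eps^{-(1/2-1/k)}$, where $k\in\{3,4,\dots,\infty\}$ is found by linear algebra. Classical programs obey the same law with another index. In contrast to the unitary case, quantum programs can be exponentially smaller than classical ones.

Section~\ref{sect:markov} introduces the two indices and describes the Kraus operators of a semigroup. The simulation task and the results are formulated in Section~\ref{sect:sim}. Exact simulation is the subject of Section~\ref{sect:exact}. Sections~\ref{sect:classical} and~\ref{sect:quantum} contain the schemes with classical and quantum programs, together with the lower bounds. In Section~\ref{sect:qubit} we specialize to a qubit, and Section~\ref{sect:summary} concludes.

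\section{Markovian dynamics and its Kraus operators}
\label{sect:markov}

A Markovian semigroup of a $d$-level system has the form $\cE_t=\exp(t\cL)$, where~\cite{GKS,Lindblad}
\begin{equation}
\cL(\varrho)=G\varrho+\varrho G^\dag+\sum_{j=1}^r L_j\varrho L_j^\dag,
\qquad
G=-iH-\frac12\sum_{j=1}^r L_j^\dag L_j .
\end{equation}
We call the span of the Kraus operators of a completely positive map its \emph{Kraus space}. It is the support of the Choi matrix. The Kraus space of a composition is spanned by products of Kraus operators.

Let $L_{j,0}=L_j$ and $L_{j,m+1}=[G,L_{j,m}]$. A \emph{word} is a product $L_{j_1,m_1}\cdots L_{j_n,m_n}$, and its \emph{weight} is $\sum_i(2m_i+1)$. The empty word is the identity $I$, with weight zero. We define the complex spaces
\begin{equation}
\begin{split}
\cB_a&=\spn\{W:\ W\text{ a word of weight at most }a\},\\
\cS_a&=\spn\{W^\dag W':\ W,W'\text{ words of total weight at most }a\},
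\end{split}
\end{equation}
and denote their unions over $a$ by $\cB$ and $\cS$. The two indices are
\begin{equation}
\kappa=\min\{a\ge1:G\in\cB_a\},\qquad k=\min\{a\ge1:G\in\cS_a\},
\end{equation}
with $\min\emptyset=\infty$. Clearly $k\le\kappa$. Finding them is a finite computation, since words with $n<d^2$ and all $m_i<d^2$ span $\cB$.

Similar spaces are familiar elsewhere. The space $\cS_2$ is the Lindblad span of quantum metrology~\cite{DCS,ZZPJ}, enlarged by the products $L_iL_j$ and their adjoints. Iterated commutators enter H\"ormander-type conditions for Gaussian semigroups~\cite{SP,FG}, and the time scales $t^{2m+1}$ behind our weights appear in Ref.~\cite{SP}.

All values of the indices occur. For a spin with more than $n$ levels, take $L_1=J_z$ and $H=J_z^n$, $n\ge2$. Then $\cB_a=\cS_a$ consists of the polynomials in $J_z$ of degree at most $a$, and $k=\kappa=n$. Examples with the values $1$ and $\infty$ are given in Section~\ref{sect:qubit}.

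Choose a basis of $\cB$ consisting of words $B_i$ of weights $w_i$, such that those with $w_i\le a$ span $\cB_a$. We now show that
\begin{equation}
\label{eq:rep}
\cE_t(\varrho)=\sum_{i,j}\Gamma_{ij}(t)\,B_je^{tG}\varrho\, e^{tG^\dag}B_i^\dag,
\qquad
\Gamma_{ij}(t)=t^{(w_i+w_j)/2}g_{ij}(\sqrt t),
\end{equation}
\emph{where $\Gamma$ and $g$ are entire matrix functions and $g(x)$ is positive definite for all $x\ge0$, including $x=0$.}

Put $x=\sqrt t$ and $L_j(s)=e^{sG}L_je^{-sG}=\sum_m s^mL_{j,m}/m!$. The Dyson expansion in the number of jumps gives $\cE_t$ the continuous family of Kraus operators $F(x)e^{tG}$, where
\begin{equation}
F(x)=x^nL_{j_1}(x^2u_1)\cdots L_{j_n}(x^2u_n),\qquad 0<u_1<\dots<u_n<1 .
\end{equation}
Here one sums over $n$ and the $j_i$, and integrates over the $u_i$. The simplex has volume $1/n!$, so $F$ is an entire function of $x$ with values in the square integrable functions of $(n,j,u)$. In its Taylor expansion, the monomial $\prod_i u_i^{m_i}/m_i!$ multiplies the word $L_{j_1,m_1}\cdots L_{j_n,m_n}$ times $x$ to the weight of that word. Hence $F(x)=\sum_jx^{w_j}f_j(x)B_j$ with $f_j$ entire. This gives Eq.~\eqref{eq:rep} with $g_{ij}(x)=\langle f_i(\bar x)|f_j(x)\rangle$.

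For every $x$, the monomial belonging to the word $B_i$ has coefficient $\delta_{ij}$ in $f_j(x)$. The functions $f_j(x)$ are therefore linearly independent, and their Gram matrix is positive definite. Finally, $\Gamma(t)$ is entire because it is the coefficient matrix of the entire family of maps $\varrho\mapsto\cE_t(e^{-tG}\varrho e^{-tG^\dag})$.

It will be convenient to write
\begin{equation}
Y(s,t)=e^{-sG^\dag}e^{-tG},\qquad \Lambda(M)=\sum_{i,j}M_{ij}B_i^\dag B_j .
\end{equation}
Trace preservation of $\cE_t$ then reads
\begin{equation}
\label{eq:tp}
\Lambda(\Gamma(t))=Y(t,t),
\end{equation}
and this identity extends to complex $t$.

\section{Simulation of a semigroup}
\label{sect:sim}

As in Refs.~\cite{YRC,HYM,Jing}, a processor is an arbitrary channel $\cP$ from the data and a $D$-dimensional program register to the data, with $D$ finite. Ancillas in a fixed state are not counted. The program $\xi$ implements the channel $\cP_\xi=\cP(\,\cdot\otimes\xi)$.

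Fix $0<T<\infty$. Let $\Dq(\eps)$ be the least $D$ for which there are a processor and programs $\xi_t$ with
\begin{equation}
\|\cP_{\xi_t}-\cE_t\|_\diamond\le\eps\qquad(0\le t\le T).
\end{equation}
Let $\Dc(\eps)$ be the same minimum for \emph{classical} programs, which are diagonal in a fixed basis. It is the least number of channels whose mixtures approximate all these $\cE_t$. We write $\ell=\ln(1/\eps)$ and let $\eps\to0$. Positive constants $c,C$, and all implied constants, depend only on $\cL$ and $T$. Our results are the following.

\medskip\noindent\textbf{Result A.} \emph{These conditions are equivalent:}
\begin{enumerate}
\item[(a)] \emph{some processor has programs with $\cP_{\xi_t}=\id+t\cL+O(t^2)$ as $t\to0$;}
\item[(b)] \emph{$\kappa=1$, that is, $G\in\spn\{I,L_1,\dots,L_r\}$;}
\item[(c)] \emph{$\cL=\lambda(\cN-\id)$ for some channel $\cN$ and some $\lambda>0$;}
\item[(d)] \emph{some processor implements $\cE_t$ exactly for all $t\ge0$.}
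\end{enumerate}
\emph{If they fail, then $\Dq(\eps)\ge c\ln\ell$.}

\medskip\noindent\textbf{Result B.} \emph{For every generator,}
\begin{equation}
\label{eq:main}
\Dc(\eps)=
\begin{cases}
\Theta(1),&\kappa=1,\\
\Theta(\ell),&\kappa=2,\\
\Theta(\eps^{1/\kappa-1/2}),&3\le\kappa\le\infty,
\end{cases}
\qquad
\Dq(\eps)=
\begin{cases}
O(\ell^2),&k\le2,\\
\Theta(\eps^{1/k-1/2}),&3\le k\le\infty.
\end{cases}
\end{equation}
\emph{One has $k=\infty$ if and only if $\cL$ has a nonzero purely imaginary eigenvalue. For $k<\infty$ the statements on $\Dq$ hold also with $T=\infty$.}

\medskip\noindent\textbf{Result C.} \emph{For amplitude damping of a qubit,}
\begin{equation}
\label{eq:ad}
\Dc(\eps)=\Theta(\eps^{-1/2}),\qquad \Dq(\eps)=(1+o(1))\,\frac{\ell^2}{4\pi^2}.
\end{equation}

\medskip
Condition (a) is the notion of simulation of Ref.~\cite{KBAL}. The implication from (d) to (c) is due to Jing et al.~\cite{Jing}. We obtain it without any regularity assumption on $t\mapsto\xi_t$.

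Three elementary tools will be used repeatedly. First, processors can be combined by taking the direct sum of their program spaces and measuring which summand is occupied. The dimensions add.

Second, linear interpolation between $\cE_t$ and $\cE_{t+\delta}$ has error $O(\delta^2)$. This is the randomized rounding of Ref.~\cite{HYM}. It covers an interval $[0,\tau]$ with classical programs of dimension
\begin{equation}
\label{eq:chords}
O(1+\tau/\sqrt\eps).
\end{equation}
In particular it gives the upper bounds for $\kappa=\infty$ and $k=\infty$.

Third, for linear functionals $\alpha,\beta$ on $d\times d$ matrices and a channel $\cF$ with Kraus operators $K$, we put
\begin{equation}
[\alpha,\beta]_\cF=\sum_K\overline{\alpha(K)}\,\beta(K).
\end{equation}
This is a matrix element of the Choi matrix, so it is linear in $\cF$.

\section{Exact simulation}
\label{sect:exact}

If $G=\gamma_0I+\sum_j\gamma_jL_j$, the trace preserving map $\id+\delta\cL$ has the coefficient matrix
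\begin{equation}
\begin{pmatrix}1+2\delta\operatorname{Re}\gamma_0&\delta\gamma^\dag\\ \delta\gamma&\delta I\end{pmatrix}
\end{equation}
with respect to $I,L_1,\dots,L_r$. This matrix is positive for small $\delta>0$, so (b) implies (c). Obviously (d) implies (a).

Now assume (c). Doubling $\lambda$ and replacing $\cN$ by $(\id+\cN)/2$, we may suppose that the Kraus space of $\cN$ contains $I$. The Kraus spaces of the powers $\cN^n$ then increase, and from some $n_0$ on they equal an algebra $\mathcal A$. Let $\mathcal C$ be the compact convex set of channels with Kraus operators in $\mathcal A$. It is closed under composition, and a channel whose Kraus space is all of $\mathcal A$ lies in its relative interior. In the expansion
\begin{equation}
\cE_t=e^{-\lambda t}\sum_{n\ge0}\frac{(\lambda t)^n}{n!}\,\cN^n
\end{equation}
consider the part with $n\ge n_0$, normalized to be a channel. It extends continuously to $t=0$ with value $\cN^{n_0}$. For $0\le t\le T$ it therefore runs through a compact subset of the relative interior of $\mathcal C$, which is covered by finitely many simplices in $\mathcal C$. Their vertices, together with $\cN^0,\dots,\cN^{n_0-1}$, give an exact classical scheme on any bounded interval.

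Long times need another construction. The spectrum of $\cN$ lies in the unit disc, so every nonzero eigenvalue of $\cL$ has negative real part. As the semigroup is bounded, $\Pi=\lim_{t\to\infty}\cE_t$ exists. It belongs to $\mathcal C$ and satisfies $\Pi\cE_t=\cE_t\Pi=\Pi^2=\Pi$. Since $\cE_1$ is in the relative interior, $\cE_1=(1-\beta)\Pi+\beta\cF$ for some $\cF\in\mathcal C$ and $0<\beta<1$. As in Doeblin's argument for Markov chains, $\Pi\cF=\cF\Pi=\Pi$ gives $\cE_n=(1-\beta^n)\Pi+\beta^n\cF^n$. Consequently, for any $0<\eta<1$ and all sufficiently large $t$,
\begin{equation}
\label{eq:doeblin}
\cE_t=(1-\eta)\Pi+\eta\cF_t,\qquad\cF_t\in\mathcal C,\quad\Pi\cF_t=\Pi .
\end{equation}

Take a basis $A_i$ of $\mathcal A$ with $\tr A_i^\dag A_j=d\,\delta_{ij}$. Let $\mathcal Q$ be the completely positive map on data and program with the single Kraus operator $\sum_iA_i\otimes\langle i|$. Every channel in $\mathcal C$ equals $\mathcal Q(\,\cdot\otimes\xi)$ for a state $\xi$, namely its coefficient matrix in the basis $A_i$. Define
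\begin{equation}
\label{eq:late}
\cP=\Pi\circ\tr_{\rm prog}+\eta\,(\mathcal Q-\Pi\mathcal Q).
\end{equation}
This map preserves the trace. If $\mathcal J$ is the Kraus space of $\Pi$, then $\Pi\cE_1=\Pi$ implies $\mathcal J\mathcal A\subseteq\mathcal J$. The Kraus space of $\Pi\mathcal Q$ is thus contained in that of $\Pi\circ\tr_{\rm prog}$, and $\cP$ is completely positive for small $\eta$. With the program belonging to $\cF_t$ it implements $\Pi+\eta(\cF_t-\Pi)=\cE_t$. Combining the two schemes proves (d). The programs can be made continuous in $t$, as Ref.~\cite{Jing} requires, by mixing the local choices with a partition of unity.

It remains to treat $\kappa\ge2$. Choose a functional $\varphi$ that vanishes on $\cB_1$ and has $\varphi(G)=1$, and let $\theta=\tr/d$. For any channel $\cF=\id+t\cL+O(t^2)$, linearity gives
\begin{equation}
\label{eq:three}
[\theta,\varphi]_\cF=t+O(t^2),\qquad[\varphi,\varphi]_\cF=O(t^2),\qquad[\theta,\theta]_\cF=1-O(t).
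\end{equation}
Regard the Stinespring isometry $V$ of a processor as a $d\times d$ matrix whose entries map the program space to the environment. Put
\begin{equation}
A=(\theta\otimes\id)V,\qquad W=V-I\otimes A,\qquad Z=A^\dag\,(\varphi\otimes\id)V .
\end{equation}
Then $A$ is a contraction and $Z$ is a $D\times D$ matrix. Applying $\varphi\otimes\id$ to $V^\dag V=I$ gives $Z=-(\varphi\otimes\id)(W^\dag V)$. For a unit vector $\psi$ it follows that
\begin{equation}
\|Z^\dag\psi\|^2\le C\sum_j\|W(|j\rangle\otimes\psi)\|^2=Cd\,(1-\|A\psi\|^2).
\end{equation}
If $\xi$ implements $\cF$ and $t$ is small, Eq.~\eqref{eq:three} therefore yields
\begin{equation}
\label{eq:Z}
|\tr\xi Z|\ge t/2,\qquad\tr\xi Z^\dag Z\le Ct^2,\qquad\tr\xi ZZ^\dag\le Ct .
\end{equation}

These inequalities force $Z$ to have a singular value in $[t/4,\,4C\sqrt t\,]$. Suppose it has none, and let $Q$ be the spectral projection of $ZZ^\dag$ above $16C^2t$. Then $\|(I-Q)Z\|<t/4$ and $\tr\xi Q\le1/(16C)$. The Cauchy--Schwarz inequality gives $|\tr\xi QZ|\le t/4$, which contradicts Eq.~\eqref{eq:Z}.

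For a small constant $t_0$, the intervals belonging to the times $t_0,t_0^3,t_0^9,\dots$ are disjoint. Under (a), the matrix $Z$ would have infinitely many singular values, so (a) implies (b). For a processor with error $\eps$ the argument applies to all of these times above $\sqrt\eps$, so $D\ge c\ln\ell$. This establishes Result A.

\section{A scheme with classical programs}
\label{sect:classical}

Let $2\le\kappa<\infty$. Fix $0<\tau\le T$, and put $R=c_0\tau^{\kappa/2}$ with $c_0$ so small that $R\le\tau$. Right multiplication by $G$ maps $\cB_a$ into $\cB_{a+\kappa}$. In the basis $\widetilde B_j=\tau^{w_j/2}B_j$ its matrix therefore has norm $O(\tau^{-\kappa/2})$. Hence right multiplication by $e^{(t-\tau)G}$ has a bounded matrix for complex $t$ with $|t-\tau|\le R$.

By Eq.~\eqref{eq:rep}, the coefficient matrix of $\cE_t$ with respect to the fixed operators $\widetilde B_je^{\tau G}$ is thus analytic and bounded on this disc, uniformly in $\tau$. At the center it equals $g(\sqrt\tau)\ge cI$. Cauchy's estimates now show that, for a small constant $c_1$, the trace preserving maps
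\begin{equation}
\label{eq:vertices}
\cE_\tau\pm c_1R^m\cL^m\cE_\tau,\qquad m=1,\dots,d^2,
\end{equation}
are channels. By the Cayley--Hamilton theorem, $e^{\delta\cL}=\id+\sum_{m=1}^{d^2}a_m(\delta)\cL^m$ with real coefficients $a_m(\delta)=O(|\delta|^m)$. So $\cE_{\tau+\delta}$ is an exact mixture of the $2d^2$ channels \eqref{eq:vertices} whenever $|\delta|\le cR$.

We use such windows above $\tau_0=\eps^{1/\kappa}$, and Eq.~\eqref{eq:chords} below it. Then
\begin{equation}
\Dc(\eps)\le C\Big(1+\frac{\tau_0}{\sqrt\eps}+\int_{\tau_0}^{T}\tau^{-\kappa/2}\,d\tau\Big),
\end{equation}
which is the upper bound in Eq.~\eqref{eq:main}.

For the lower bounds, call the channels from which the mixtures are formed \emph{vertices}. Let first $\kappa=2$. For $\sqrt\eps\le t\le t_0$, the mixture approximating $\cE_t$ obeys Eq.~\eqref{eq:three}. It has $\operatorname{Re}[\theta,\varphi]\ge t/2$ and $[\varphi,\varphi]\le Ct^2$, so some vertex satisfies
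\begin{equation}
\operatorname{Re}[\theta,\varphi]-\frac{[\varphi,\varphi]}{4Ct}\ge\frac t4 .
\end{equation}
Every channel has $|[\theta,\varphi]|^2\le[\varphi,\varphi]$. This vertex therefore has $t/4\le\operatorname{Re}[\theta,\varphi]\le4Ct$. There are $\Omega(\ell)$ disjoint intervals of this kind, so $\Dc=\Omega(\ell)$.

Let now $3\le\kappa\le\infty$. Choose $\varphi$ with $\varphi(G)=1$ that vanishes on $\cB_{\kappa-1}$, or on $\cB$ if $\kappa=\infty$. Put $\tau=\eps^{1/\kappa}$, or let $\tau$ be a small constant if $\kappa=\infty$. Consider the linear functions of a channel
\begin{equation}
q_t=\sum_K|\varphi(Ke^{-tG})|^2,\qquad z=\sum_K|\varphi(KG)|^2 .
\end{equation}
For $t\le\tau$, Eq.~\eqref{eq:rep} gives $q_t(\cE_t)=O(\eps)$, and $z(\cE_t)=1+O(\tau)$. The approximating mixture thus has $q_t\le C\eps$ and $z\ge3/4$. Some vertex has $z-q_t/(4C\eps)\ge1/2$. Since $z$ is bounded on channels, this vertex has $z\ge1/2$ and $q_t=O(\eps)$.

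If the same vertex is obtained for two times $s,t\le\tau$, the triangle inequality gives
\begin{equation}
O(\sqrt\eps)\ge\Big(\sum_K\big|\varphi\big(K(e^{-sG}-e^{-tG})\big)\big|^2\Big)^{1/2}\ge|t-s|\,\big(\sqrt z-O(\tau)\big).
\end{equation}
Each vertex serves only an interval of length $O(\sqrt\eps)$, so $\Dc\ge c\tau/\sqrt\eps$. The classical part of Result B follows.

\section{A scheme with quantum programs}
\label{sect:quantum}

Pure programs $\psi_t$ give dilations that satisfy $V_s^\dag V_t=\langle\psi_s|\psi_t\rangle I$~\cite{HZB}. Liu and Han~\cite{LH} construct such dilations for finitely many channels by factoring a positive block matrix, and an infinitesimal version is used in metrology~\cite{KDD}. We need them for a whole window of times, with programs that lie very close to a space of small dimension.

Our programs are the states
\begin{equation}
\psi_z=\sqrt{1-z^2}\sum_{n\ge0}z^n|n\rangle,\qquad -1<z<1 .
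\end{equation}
They satisfy $S\psi_z=z\psi_z$, where $S=\sum_n|n\rangle\langle n+1|$ is the backward shift, and their span is dense. We first work with this infinite register and then truncate it.

Let $k<\infty$ and $p=\max(k,2)$. The identity $B_i^\dag B_jG=B_i^\dag GB_j-B_i^\dag[G,B_j]$ and its adjoint show that
\begin{equation}
\label{eq:module}
\cS_aG\subseteq\cS_{a+p},\qquad G^\dag\cS_a\subseteq\cS_{a+p}.
\end{equation}
Here we used that $G\in\cS_k$, and that a commutator with $G$ raises the weight by two. In particular $Y(s,t)\in\cS$.

Using a basis adapted to the chain $\cS_0\subseteq\cS_1\subseteq\cdots$, choose a linear right inverse $\mathcal R$ of $\Lambda$ on $\cS$ such that $\mathcal R(X)_{ij}=0$ whenever $X\in\cS_a$ and $w_i+w_j>a$. Averaging it with $X\mapsto\mathcal R(X^\dag)^\dag$, we may assume $\mathcal R(X^\dag)=\mathcal R(X)^\dag$. With $u=(s+t)/2$, define the entire matrix function
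\begin{equation}
M(s,t)=\Gamma(u)+\mathcal R\big(Y(s,t)-Y(u,u)\big).
\end{equation}
By Eq.~\eqref{eq:tp}, for real $s$ and $t$,
\begin{equation}
\label{eq:M}
M(t,t)=\Gamma(t),\qquad M(s,t)^\dag=M(t,s),\qquad\Lambda(M(s,t))=Y(s,t).
\end{equation}

Fix $0<\tau\le T$, and put $R=c_0\tau^{p/2}$ with $c_0$ so small that $R\le\min(\tau,1)$. On $\cS$ use the norm
\begin{equation}
\|X\|_\tau=\max_{i,j}\tau^{-(w_i+w_j)/2}|\mathcal R(X)_{ij}| .
\end{equation}
A fixed element of $\cS_a$ has norm $O(\tau^{-a/2})$. Expanding $X=\Lambda(\mathcal R(X))$ and using Eq.~\eqref{eq:module}, we find that the maps $X\mapsto XG$ and $X\mapsto G^\dag X$ have norm $O(\tau^{-p/2})$.

For complex $s,t$ within distance $R$ of $\tau$, Eqs.~\eqref{eq:rep} and \eqref{eq:tp} give $\|Y(u,u)\|_\tau\le C$. A bound of the same kind follows for $Y(s,t)=e^{(u-s)G^\dag}Y(u,u)e^{(u-t)G}$. Thus
\begin{equation}
\widetilde M_{ij}(s,t)=\tau^{-(w_i+w_j)/2}M_{ij}(s,t)
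\end{equation}
is bounded on this polydisc, uniformly in $\tau$. In the expansion $\widetilde M(\tau+hy,\tau+hz)=\sum_{m,n}M^{(mn)}y^mz^n$ we therefore have $\|M^{(mn)}\|\le C(h/R)^{m+n}$, while $M^{(00)}=g(\sqrt\tau)\ge cI$. For $h=c_1R$, with a small constant $c_1\le1/2$, the Hermitian operator
\begin{equation}
\mathbb M=\sum_{m,n}M^{(mn)}\otimes(S^\dag)^mS^n
\end{equation}
is consequently bounded and positive.

The processor applies
\begin{equation}
\label{eq:V}
V=(I\otimes\mathbb M^{1/2})\Big(\sum_j\tau^{w_j/2}B_j\otimes|j\rangle\otimes I\Big)\exp\big(G\otimes(\tau+hS)\big)
\end{equation}
and discards everything except the data. In the exponential, time has been replaced by the operator $\tau+hS$, of which the programs are eigenvectors. For data vectors $a,b$ and $s=\tau+hy$, $t=\tau+hz$, Eq.~\eqref{eq:M} gives
\begin{equation}
\langle V(a\otimes\psi_y)|V(b\otimes\psi_z)\rangle
=\langle a|e^{sG^\dag}\Lambda(M(s,t))e^{tG}|b\rangle\langle\psi_y|\psi_z\rangle
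=\langle a|b\rangle\langle\psi_y|\psi_z\rangle .
\end{equation}
By density, $V$ is an isometry. In the same way,
\begin{equation}
\label{eq:Phi}
\cP(\varrho\otimes|\psi_z\rangle\langle\psi_y|)=\langle\psi_y|\psi_z\rangle\,\Phi(s,t)(\varrho),
\qquad
\Phi(s,t)(\varrho)=\sum_{i,j}M_{ij}(s,t)B_je^{tG}\varrho\,e^{sG^\dag}B_i^\dag .
\end{equation}
Since $\Phi(t,t)=\cE_t$, the program $\psi_z$ implements $\cE_{\tau+hz}$ exactly.

To truncate the register, note that $\Phi$ is entire and independent of $\tau$. Its Taylor coefficients $\Phi_{mn}$ at $(\tau,\tau)$ are bounded by a constant. Equation~\eqref{eq:Phi} extends by linearity and continuity to all programs:
\begin{equation}
\label{eq:moments}
\cP_\xi=\sum_{m,n}h^{m+n}\tr[\xi(S^\dag)^mS^n]\,\Phi_{mn}.
\end{equation}
For $|z|\le1/4$, cut $\psi_z$ down to its first $N\ge2$ levels and normalize it. This changes the state, and the real mean value of $S$, by $O(4^{-N})$. Restore the mean value $z$ by admixing one of the states $(|0\rangle\pm|1\rangle)/\sqrt2$. Their mean values are $\pm1/2$, so a weight $O(4^{-N})$ suffices. The terms with $m+n\le1$ in Eq.~\eqref{eq:moments} are then unchanged, and the error is $O(h^24^{-N})$.

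For $\tau\ge\tau_0=\eps^{1/p}$, a window of length $h/2=\Theta(\tau^{p/2})$ thus needs only $N=O(1+\ln(\tau^p/\eps))$ levels. Adding up the windows, and using Eq.~\eqref{eq:chords} below $\tau_0$, we get
\begin{equation}
\Dq(\eps)\le C\eps^{1/p-1/2}\Big(1+\int_1^{2T/\tau_0}v^{-p/2}(1+p\ln v)\,dv\Big).
\end{equation}
The integral is bounded for $p\ge3$, and is $O(\ell^2)$ for $p=2$. These are the upper bounds in Eq.~\eqref{eq:main}.

We turn to the lower bound for $3\le k\le\infty$. Choose $\varphi$ with $\varphi(G)=1$ that vanishes on $\cS_{k-1}$, or on $\cS$ if $k=\infty$. Put $\tau=\eps^{1/k}$, or let $\tau$ be a small constant if $k=\infty$. Take any processor with error $\eps$ and two times $s,t\le\tau$. By Uhlmann's theorem, their programs have purifications with overlap $f=\|\sqrt{\xi_s}\sqrt{\xi_t}\|_1$. Inserting these into the processor gives Kraus operators of the two implemented channels with
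\begin{equation}
\label{eq:overlap}
\sum_\alpha K_\alpha(s)^\dag K_\alpha(t)=fI .
\end{equation}

The Choi matrix of $\cP_{\xi_t}$ is bounded above by that of $\cE_t$ plus $d\eps I$. An inequality $XX^\dag\le X'X'^\dag$ implies that $X$ equals $X'$ times a contraction. Hence Eq.~\eqref{eq:rep} gives
\begin{equation}
K_\alpha(t)=\sum_j\gamma_{\alpha j}\,t^{w_j/2}B_je^{tG}+\sqrt\eps\,N_\alpha,
\qquad
\sum_{\alpha,j}|\gamma_{\alpha j}|^2+\sum_\alpha\|N_\alpha\|^2\le C,
\end{equation}
and similarly for $s$. Equation~\eqref{eq:overlap} becomes
\begin{equation}
fY(s,t)=\sum_{i,j}O\big(\tau^{(w_i+w_j)/2}\big)B_i^\dag B_j+O(\sqrt\eps).
\end{equation}
The functional $\varphi$ annihilates the terms with $w_i+w_j<k$, so $f\,|\varphi(Y(s,t))|\le C\sqrt\eps$. Likewise $|\varphi(Y(s,s))|\le C\sqrt\eps$ by Eq.~\eqref{eq:tp}. On the other hand, $\partial_t\varphi(Y(s,t))=-1+O(\tau)$. Therefore
\begin{equation}
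\label{eq:decay}
f\,|t-s|\le C\sqrt\eps\qquad(s,t\le\tau).
\end{equation}

Let $\bar\xi$ be the average of the programs for the $n=\lfloor\tau/\sqrt\eps\rfloor$ times $\sqrt\eps,2\sqrt\eps,\dots,n\sqrt\eps$. Since $\tr\xi_s\xi_t\le f^2$,
\begin{equation}
\label{eq:purity}
\frac1D\le\tr\bar\xi^{\,2}\le\frac1n\Big(1+2C^2\sum_{j\ge1}j^{-2}\Big).
\end{equation}
Thus $D\ge c\tau/\sqrt\eps$, which matches the upper bound.

We next identify the case $k=\infty$. Suppose $\cL(X)=i\omega X$ with $\omega\ne0$ real and $\|X\|_1=1$. Take a unitary $U$ with $\tr UX=1$. For a processor with error $\eps$, the relation $\tr Z\xi=\tr[U\cP(X\otimes\xi)]$ defines a contraction $Z$ with $|\tr Z\xi_t-e^{i\omega t}|\le\eps$. Every purification $\chi_t$ of $\xi_t$ then satisfies
\begin{equation}
\|(Z-e^{i\omega t})\chi_t\|^2\le2\eps,\qquad\|(Z^\dag-e^{-i\omega t})\chi_t\|^2\le2\eps .
\end{equation}
Evaluating $\langle\chi_s|Z|\chi_t\rangle$ in two ways gives Eq.~\eqref{eq:decay} on an interval of constant length. By Eq.~\eqref{eq:purity}, $\Dq\ge c\eps^{-1/2}$, and our upper bounds force $k=\infty$.

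If there is no such eigenvalue, $\cE_t$ converges exponentially to a channel $\Pi$. The space $\cS$ is invariant under $X\mapsto G^\dag X+XG$, because this map sends $B_i^\dag B_j$ to
\begin{equation}
-\sum_m(L_mB_i)^\dag L_mB_j-[G,B_i]^\dag B_j-B_i^\dag[G,B_j].
\end{equation}
By Eq.~\eqref{eq:rep}, all products $K^\dag K'$ of Kraus operators of $\cE_t$ thus lie in $\cS$. The Kraus operators read off from the square root of the Choi matrix converge as $t\to\infty$. Hence $\mathcal J^\dag\mathcal J\subseteq\cS$ for the Kraus space $\mathcal J$ of $\Pi$. From $\Pi\cE_t=\Pi$ we get $\mathcal Je^{tG}\subseteq\mathcal J$, and so $\mathcal JG\subseteq\mathcal J$. With Kraus operators $J_i$ of $\Pi$, we conclude that $G=\sum_iJ_i^\dag(J_iG)\in\cS$, that is, $k<\infty$.

Finally, let $k<\infty$ and $T=\infty$. By exponential convergence, only times up to $O(\ell)$ need to be covered. The interval $[1,2]$ consists of a bounded number of windows, so it costs $O(\ell)$ levels. Following its processor by a classically selected $\cE_n$, with integer $n=O(\ell)$, covers all $t\ge1$ with dimension $O(\ell^2)$. This completes the proof of Result B.

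\section{Simulation of a qubit}
\label{sect:qubit}

For a qubit, write $H=\frac12\sum_ih_i\sigma_i$, and write the dissipative part as $\sum_{i,j}\mathsf C_{ij}(\sigma_i\varrho\sigma_j-\frac12\{\sigma_j\sigma_i,\varrho\})$, with the GKS matrix $\mathsf C$. The traceless part of $G$ is $-\frac i2\sum_iv_i\sigma_i$, where
\begin{equation}
v=(h_1,h_2,h_3)-(\mathsf C_{23}-\mathsf C_{32},\ \mathsf C_{31}-\mathsf C_{13},\ \mathsf C_{12}-\mathsf C_{21}).
\end{equation}
So \emph{a qubit semigroup is exactly programmable if and only if $v$ lies in the range of $\mathsf C$}. This includes the generators of Ref.~\cite{KBAL} and every generator with invertible $\mathsf C$. In particular, the statement in Ref.~\cite{Jing} that a nontrivial Hamiltonian part prevents programming does not hold in general when dissipation is present.

Exact simulation for all times may require a quantum program. Take $H=0$, $L_1=|0\rangle\langle1|$ and $L_2=\sqrt\gamma\,\sigma_z$ with $0<\gamma<1/4$, so that $\kappa=1$. For a channel $\cF$, call $\langle1|\cF(|1\rangle\langle0|)|0\rangle$ its coherence and $\langle1|\cF(|1\rangle\langle1|)|1\rangle$ its population. A channel with zero population has zero coherence, so their ratio is bounded on the mixtures of finitely many channels. For $\cE_t$ this ratio is $e^{(1/2-2\gamma)t}$, which is unbounded.

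The quantum exponents of a qubit are easily listed. If the traceless jump operators and their adjoints span at least two dimensions, then $\cS_2$ contains all matrices and $\Dq=O(\ell^2)$. Otherwise the dissipative part is zero or a phase damping. If it is zero, a nontrivial Hamiltonian gives $\Dq=\Theta(\eps^{-1/2})$. Phase damping along $z$ has $\kappa=1$ if the field is parallel to $z$. If the field has a transverse component, say along $x$, then $\cB_3=\cS_3=\spn\{I,\sigma_y,\sigma_z\}$ and $\sigma_x\in\cB_4$. Hence $k=\kappa=4$, and both dimensions are $\Theta(\eps^{-1/4})$. Transverse noise is also known to give an intermediate scaling in metrology~\cite{Chaves}.

Amplitude damping has $H=0$ and $L_1=|0\rangle\langle1|$. Here $\cB=\spn\{I,L_1\}$ does not contain $G$, so $\kappa=\infty$ and $\Dc=\Theta(\eps^{-1/2})$. The channel $\cE_t$ has coherence $\lambda=e^{-t/2}$ and population $\lambda^2$. We determine $\Dq$ by reducing it to a problem on Blaschke products, of the kind studied by Newman~\cite{Newman} in rational approximation. The tools for contractions are standard~\cite{SNF}. We use the variable $x$ defined by $\lambda=\tanh(x/2)$, and the kernel
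\begin{equation}
\label{eq:kernel}
q(x)=-\ln|\tanh(x/2)|,\qquad\int_{-\infty}^\infty q(x)\,dx=4\sum_{n\ \rm odd}\frac1{n^2}=\frac{\pi^2}2 .
\end{equation}

For the lower bound, write the isometry of a processor as $V(|j\rangle\otimes\psi)=\sum_i|i\rangle\otimes A_{ij}\psi$, and let $Z=A_{00}^\dag A_{11}$. This is a contraction on the program space. The channel $\cP_\xi$ has coherence $\tr\xi Z$ and population $\tr\xi A_{11}^\dag A_{11}\ge\tr\xi Z^\dag Z$. An error of at most $\eps$ thus implies
\begin{equation}
\tr\xi_t(Z-\lambda)^\dag(Z-\lambda)\le3\eps .
\end{equation}
For $Z'=(1-\sqrt\eps)Z$ and each $\lambda\in[e^{-T/2},1)$, there is then a unit vector $\psi$ with $\|(Z'-\lambda)\psi\|\le3\sqrt\eps$.

Let $b(\zeta)=\prod_j(\zeta-a_j)/(1-\bar a_j\zeta)$, where the $a_j$ are the $D$ eigenvalues of $Z'$. Then $b(Z')=0$. The function $(b(\lambda)-b(\zeta))/(\zeta-\lambda)$ is analytic on the closed unit disc and bounded there by $2/(1-\lambda)$. By von Neumann's inequality, the same bound holds for its value at $Z'$. Applying that operator to $(Z'-\lambda)\psi$ gives
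\begin{equation}
|b(\lambda)|\le\frac{6\sqrt\eps}{1-\lambda}\le6\sqrt\eps\,e^{x}.
\end{equation}
With $\alpha_j=(1+a_j)/(1-a_j)$, the $j$th factor of $b(\lambda)$ has modulus $|e^x-\alpha_j|/|e^x+\alpha_j|$. This is at least $\exp[-q(x-\ln|\alpha_j|)]$, so
\begin{equation}
\sum_{j=1}^Dq(x-\ln|\alpha_j|)\ge\frac\ell2-x-\ln6
\end{equation}
for all $x$ above a constant. Integrating up to $x=\ell/2$ gives $D\pi^2/2\ge\ell^2/8-O(\ell)$, which is the lower bound in Eq.~\eqref{eq:ad}.

Conversely, every contraction $Z$ defines a processor through the isometry
\begin{equation}
\label{eq:adproc}
|0\rangle\otimes\psi\mapsto|0\rangle\otimes(\psi\oplus0),\qquad
|1\rangle\otimes\psi\mapsto|1\rangle\otimes(Z\psi\oplus0)+|0\rangle\otimes\big(0\oplus\sqrt{I-Z^\dag Z}\,\psi\big).
\end{equation}
If $\tr\xi Z=\lambda$, the implemented channel differs from amplitude damping only in the population. Its error is then $2\tr\xi(Z-\lambda)^\dag(Z-\lambda)$.

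Put $\delta=\sqrt{\eps/8}$, $X=\ln(8/\delta)$ and $A=\sqrt X$. On $[-A,X+A]$ consider the density $\nu(y)=2(X+A-y)/\pi^2$. Let $x_j$ be the points at which its cumulative mass is an integer. Their number is $(1+o(1))X^2/\pi^2=(1+o(1))\ell^2/4\pi^2$, and a subinterval of mass $m$ contains at least $m-1$ of them.

Let $q_A=\min(q,A/2)$ on $[-A,A]$, and let $q_A=0$ elsewhere. Its superlevel sets are intervals, and its integral is $\pi^2/2-O(e^{-A/2})$. We integrate over the superlevel sets, and use that $q_A$ is even and $\nu$ is linear. For $0\le x\le X$ and large $X$ this gives
\begin{equation}
\label{eq:zeros}
\sum_jq(x-x_j)\ge\int q_A(x-y)\nu(y)\,dy-\frac A2
=(X+A-x)\big(1-O(e^{-A/2})\big)-\frac A2\ge X-x .
\end{equation}

Let $a_j=\tanh(x_j/2)$, and let $b$ be the Blaschke product with these zeros. Take for $Z$ the restriction of $S$ to the span of the states $\psi_{a_j}$. It is a real contraction with eigenvalues $a_j$, and $I-Z^\dag Z$ has rank one. For $0\le\mu<1$, the matrix $Z_\mu=(Z-\mu)(I-\mu Z)^{-1}$ satisfies
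\begin{equation}
I-Z_\mu^\dag Z_\mu=(1-\mu^2)(I-\mu Z^\dag)^{-1}(I-Z^\dag Z)(I-\mu Z)^{-1}.
\end{equation}
All its singular values but one therefore equal $1$, and the remaining one is $|\det Z_\mu|=|b(\mu)|$. Hence there is a real unit vector $\psi$ with $\|(Z-\mu)\psi\|=|b(\mu)|\,\|(I-\mu Z)\psi\|$. Since $I-\mu Z=(1-\mu^2)-\mu(Z-\mu)$, we obtain
\begin{equation}
\label{eq:pseudo}
\|(Z-\mu)\psi\|\le\frac{(1-\mu^2)|b(\mu)|}{1-|b(\mu)|}.
\end{equation}

For $\mu=\tanh(x/2)\le1-\delta$ we have $e^x\le2/\delta$, and Eq.~\eqref{eq:zeros} gives $|b(\mu)|\le\delta e^x/8\le1/4$. Also $1-\mu^2\le4e^{-x}$, so the right side of Eq.~\eqref{eq:pseudo} is at most $\delta$. Add two program levels on which $Z$ equals $0$ and $1$. Then every $\mu\in[0,1]$ has a real unit vector with $\|(Z-\mu)\psi\|\le\delta$, and both end points have exact eigenvectors.

Given $\lambda$, take such vectors $\psi_\pm$ for $\mu=\lambda\pm\delta$, using the eigenvector at the end point if $\mu$ leaves $[0,1]$. Their mean values of $Z$ lie on opposite sides of $\lambda$, and $\|(Z-\lambda)\psi_\pm\|\le2\delta$. A suitable mixture of the two has $\tr\xi Z=\lambda$ and error at most $8\delta^2=\eps$. The processor \eqref{eq:adproc} therefore attains the lower bound, and Result C is proved.

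\section{Summary}
\label{sect:summary}

We have shown that a Markovian semigroup is exactly programmable for all times precisely when $G$ is a linear combination of the identity and the jump operators. For every generator we have found the optimal exponent of the program dimension in approximate simulation. The order is exact up to constant factors for classical programs, and also for quantum programs whenever the exponent is positive. With quantum programs, the cost $\eps^{-1/2}$ familiar from unitary dynamics arises only from undamped oscillations.

For $k\le2\le\kappa$ the quantum dimension lies between the orders $\ln\ln(1/\eps)$ and $\ln^2(1/\eps)$. We have not determined its order for each generator in this class. The upper bound cannot be improved in general, because amplitude damping attains it. For that process, $2\log_2\ln(1/\eps)+O(1)$ program qubits replace $\frac12\log_2(1/\eps)+O(1)$ classical bits.

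\end{document}
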